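\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bP}{\mathbf{P}}
\DeclareMathOperator{\df}{df}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\hv}{hv}

\title{Enumerating logarithmically many mutually orthogonal Latin squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Luria and Keevash proved that, for fixed $k$, there are $\big((1+o(1))n^k/e^{\binom{k+2}{2}-1}\big)^{n^2}$ sequences of $k$ mutually orthogonal Latin squares of order $n$. Boyadzhiyska, Das and Szab\'o gave upper bounds for $k$ growing with $n$, and asked for corresponding lower bounds.

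We prove that the Luria--Keevash formula holds for all $k\le(1-\eps)\log n$. This is essentially the whole range in which the formula increases with $k$, and the formula is false at $k=\lceil 2\log n\rceil$. In particular, the number of such sequences can be as large as $\exp\big((\frac12-o(1))n^2\log^2n\big)$. Both the upper and the lower bound are new. Since random greedy constructions are expected to stall when $k$ has order $\log n$, we build the squares by comparison with a planted model.
\end{abstract}

\section{Introduction}\label{sec:intro}

The enumeration of designs is now well understood when the block size is fixed: entropy gives an upper bound, and a random greedy process followed by absorption gives a matching lower bound. Both methods break down once the block size is logarithmic in the number of points. In this paper we count mutually orthogonal Latin squares in that regime. We start by describing what was known.

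\subsection{Background and related work}

\begin{definition}\rm
A \emph{Latin square of order $n$} is a map $[n]^2\to[n]$ that is bijective on each row and on each column. Two Latin squares $L,L'$ are \emph{orthogonal} if $(L,L')\colon[n]^2\to[n]^2$ is a bijection. A \emph{$k$-MOLS} is a $k$-tuple of Latin squares, any two of which are orthogonal, and $L^{(k)}(n)$ denotes the number of $k$-MOLS of order $n$.
\end{definition}

Chowla, Erd\H{o}s and Straus~\cite{CES} showed that $k$-MOLS exist whenever $n$ is large and $k$ is at most a small power of $n$. For fixed $k$, their number was bounded from above by Luria~\cite{Luria} and from below by Keevash~\cite{Kcol}.

\begin{theorem}[Luria, Keevash]\label{thm:LK}
If $k$ is fixed and $n\to\infty$, then
\begin{equation}\label{eq:LK}
L^{(k)}(n)=\bigg((1+o(1))\frac{n^k}{e^{\binom{k+2}{2}-1}}\bigg)^{n^2}.
\end{equation}
\end{theorem}

Boyadzhiyska, Das and Szab\'o~\cite{BDS} studied growing $k$. They showed that the upper bound in~\eqref{eq:LK} persists for $k=o(\log n/\log\log n)$, and that for $k=\beta\log n$ with $\beta$ fixed,
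\begin{equation}\label{eq:BDS}
\log L^{(k)}(n)\le\bigg(\beta-\frac{\beta^2}{2}+\int_0^\beta xe^{-1/x}\,\mathrm{d}x+o(1)\bigg)n^2\log^2n.
\end{equation}
(All logarithms are natural.) Their first open question was how tight these bounds are. As they point out, it is not clear how to use Keevash's method when $k$ grows, and the constructions of Donovan and Grannell~\cite{DG} give only $\log L^{(k)}(n)=\Omega\big(n^2\max\{k^{-2}\log k,\,k^{-4}\log n\}\big)$ for infinitely many $n$. Kuperberg, Lovett and Peled~\cite{KLP} count orthogonal arrays with many columns, but they require a large index, whereas $k$-MOLS have index one.

\subsection{Results}

Our main theorem answers this question for all $k$ up to $(1-\eps)\log n$ and for all large orders $n$.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ there is an $\eta>0$ such that, as $n\to\infty$,
\[
L^{(k)}(n)=\bigg(\big(1+O(n^{-\eta})\big)\frac{n^k}{e^{\binom{k+2}{2}-1}}\bigg)^{n^2}
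\]
uniformly for $1\le k\le(1-\eps)\log n$.
\end{theorem}

The range of $k$ cannot be extended by more than a factor of about two. Indeed, for $k=\lceil2\log n\rceil$ the right-hand side tends to zero, although $k$-MOLS exist. The role of $\log n$ itself becomes clear on dividing two consecutive instances of the formula.

\begin{corollary}\label{cor:ext}
Uniformly for $1\le k\le(1-\eps)\log n$, the average number of extensions of a $k$-MOLS of order $n$ to a $(k+1)$-MOLS is $\big((1+o(1))n/e^{k+2}\big)^{n^2}$.
\end{corollary}

This expression falls below one at $k\approx\log n$, so Theorem~\ref{thm:main} covers essentially the entire range in which~\eqref{eq:LK} increases with $k$. Substituting $k\sim\beta\log n$ shows that~\eqref{eq:BDS} has the right order of magnitude for $\beta<1$, and that the truth is obtained by deleting the integral.

\begin{corollary}\label{cor:beta}
If $k=(\beta+o(1))\log n$ with $0<\beta<1$, then $\log L^{(k)}(n)=\big(\beta-\frac12\beta^2+o(1)\big)n^2\log^2n$. Consequently,
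\[
\max_k\,\log L^{(k)}(n)\ge\big(\tfrac12-o(1)\big)n^2\log^2n.
\]
\end{corollary}

Let us explain why new methods are needed. The usual entropy bound has an error term governed by $n^{-1/(k+2)}$. Similarly, a first moment heuristic predicts that filling cells greedily at random stalls with a proportion of about $n^{-2/(k+3)}$ of them still empty. For $k=\beta\log n$, neither quantity tends to zero.

For the upper bound, we reveal a little information to make many symbol classes of a square nearly independent. We then resample one class inside their union, and study how the new class meets the old ones. For the lower bound, we construct approximate squares one at a time, preserving the property that a sparse random set of cells looks completely random. Such a set can be coupled with a model in which the next square has been planted. Finally, we repair the approximate squares with local trades in a linear design. The proof does not use Theorem~\ref{thm:LK}.

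Several ingredients have well-known precedents. Exposure in a random order comes from Radhakrishnan~\cite{Rad} and Linial and Luria~\cite{LL}, and is the main tool of~\cite{BDS,Luria}. We choose what to reveal as in Tao's entropy version of the regularity lemma~\cite{Tao}. Comparison with planted models and resampling are used by Achlioptas and Coja-Oghlan~\cite{AC} and by Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ}; see also~\cite{VY} for planted hypergraph matchings. Algebraic templates are due to Keevash~\cite{Kex}, and local trades are a standard way of completing Latin squares (see~\cite{Bartlett}). For a fixed number of squares, our repair step, Proposition~\ref{prop:dense}, follows from the work of Barber, K\"uhn, Lo, Osthus and Taylor~\cite{BKLOT} and Montgomery~\cite{Mont}.

\subsection{Organization}

Section~\ref{sec:tools} restates the problem in terms of transversal designs and collects the facts about entropy that we need. We prove the upper bound of Theorem~\ref{thm:main} in Section~\ref{sec:upper}, and give the constructions for the lower bound in Section~\ref{sec:lower}. Section~\ref{sec:conc} contains some open problems.

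\section{Designs and tools}\label{sec:tools}

We first pass to a formulation in which rows, columns and symbols play the same role, and then turn to entropy.

\subsection{Transversal designs}

Put $d=k+2$. After halving $\eps$, we may assume throughout that $n$ is large in terms of $\eps$ and that
\[
3\le d\le(1-\eps)\log n.
\]
All asymptotic notation is uniform in $d$.

\begin{definition}\rm
Let $\Gamma(v)$ be the complete $d$-partite graph with parts $V_1,\dots,V_d$ of size $v$. A \emph{block} is an element of $V_1\times\dots\times V_d$, which we also view as a clique. A \emph{packing} is a family of edge-disjoint blocks, and a \emph{design of order $v$} is a packing that covers $\Gamma(v)$.
\end{definition}

Sending $(L_1,\dots,L_k)$ to the set of blocks $(a,b,L_1(a,b),\dots,L_k(a,b))$ is a bijection between $k$-MOLS and designs. We must therefore show that the logarithm of the number of designs of order $n$ is
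\begin{equation}\label{eq:goal}
n^2\bigg((d-2)\log n-\binom d2+1+O(n^{-\eta})\bigg).
\end{equation}

A subgraph of $\Gamma(v)$ is \emph{balanced} if every vertex has equally many neighbours in each part other than its own. We call this number the \emph{degree} of the vertex. The graph covered by a packing is balanced, and so is its complement. We add and subtract graphs as integer vectors indexed by edges.

\subsection{Entropy}

We write $H$ for entropy, $I$ for mutual information and $D(\cdot\|\cdot)$ for relative entropy. Apart from the random times in Lemma~\ref{lem:avail}, all random variables take finitely many values. If $X$ takes values in a specified set $\Omega$, its \emph{deficiency} given $Y$ is
\[
\df(X|Y)=\log|\Omega|-H(X|Y).
\]
Deficiency is nonnegative, obeys the chain rule, and does not decrease under further conditioning. The \emph{total correlation} of $\mathbf X=(X_1,\dots,X_m)$ given $Y$ is
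\[
\TC(\mathbf X|Y)=\sum_iH(X_i|Y)-H(\mathbf X|Y)=\df(\mathbf X|Y)-\sum_i\df(X_i|Y)\ge0.
\]
It is the expected relative entropy of the conditional law of $\mathbf X$ with respect to the product of its marginals.

For $X\in\Omega^R$ and $S\subseteq R$, let $X[S]$ be the restriction of $X$ to $S$. A \emph{$p$-random} subset contains each element independently with probability $p$. We use the following standard facts; see~\cite{BLM} for background.
\begin{enumerate}[(E1)]
\item For distributions $P,Q$ and a function $f\ge0$, we have $D(P\|Q)\ge\E_P\log f-\E_Qf+1$.
\item We have $\sum_x\big(\sqrt{P(x)}-\sqrt{Q(x)}\big)^2\le D(P\|Q)$.
\item (Shearer's inequality~\cite{CGFS}.) If $X\in\Omega^R$ and $S\subseteq R$ is $p$-random, then $\E_S\df(X[S]\,|\,Y)\le p\df(X|Y)$.
\item (Marton's inequality~\cite{Marton}.) A random $X\in\Omega^R$ can be coupled with a uniform element of $\Omega^R$ so that the expected number of coordinates in which they differ is at most $\sqrt{|R|\df(X)}$.
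\end{enumerate}

Both halves of the proof use the following version of the random exposure argument. It treats one symbol at a time, so its error term does not depend on $d$.

\begin{lemma}\label{lem:avail}
Let $P_1,\dots,P_m$ be random variables, and suppose that each $P_i$ determines a set $O_i$, where $O_1,\dots,O_m$ always partition $\Omega$. Fix $i$, and let $v\in O_i$ and $F$ be functions of $P_i$. Suppose that $F$ determines a distribution $\pi$ on $\Omega$ and a set $\Lambda\subseteq\Omega$, and that $\pi(O_i\cap\Lambda)\le\delta$ always holds, where $\delta>0$. Let $t_1,\dots,t_m$ be independent uniform times in $[0,1]$, independent of $(P_1,\dots,P_m)$. Let $\pi'$ be the law of $v$ given $F$, the times, and all $P_{i'}$ with $t_{i'}>t_i$. Then
\[
\E\,D(\pi'\|\pi)\ge\Pr[v\in\Lambda]-3\sqrt\delta.
\]
\end{lemma}

\begin{proof}
Call a symbol \emph{used} if it lies in some $O_{i'}$ with $t_{i'}>t_i$. Let $f$ equal $1$ outside $\Lambda$, equal $0$ on the used symbols of $\Lambda$, and equal $1/(t_i+\delta)$ on the rest of $\Lambda$. Since $v$ is never used and $\log(1+x)\le\sqrt x$,
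\[
\E\log f(v)=-\Pr[v\in\Lambda]\int_0^1\log(t+\delta)\,\mathrm{d}t\ge\Pr[v\in\Lambda]-2\sqrt\delta.
\]
Given $P_1,\dots,P_m$ and $t_i$, a symbol outside $O_i$ is unused with probability $t_i$. Hence the conditional expectation of $\E_\pi f$ is at most
\[
1-\pi(\Lambda)+\frac{t_i\pi(\Lambda)+\delta}{t_i+\delta}\le1+\tfrac12\sqrt{\delta/t_i}.
\]
The right-hand side has mean $1+\sqrt\delta$, and (E1) completes the proof.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

In this section we put
\[
K=\lceil n^{\eps/40}\rceil,\qquad\lambda=\log(n/K^{16}),\qquad\alpha=\lambda/\log n.
\]
Since $\alpha^2\ge1-0.8\eps-o(1)$, we have
\begin{equation}\label{eq:range}
d+1\le\alpha\lambda\le\lambda.
\end{equation}
A \emph{perfect matching} in $[n]^j$ is a set of $n$ tuples, no two of which agree in any coordinate. Whenever $T_i$ is a random perfect matching, $x_i\in[n]^j$ denotes a uniform element of $T_i$, chosen with fresh randomness.

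\subsection{Recovering a matching from a union}

One expects a union of $m$ independent uniform perfect matchings in $[n]^j$ to contain about $(m/e^{j-1})^n$ perfect matchings. The next lemma gives an entropy bound of this strength for any nearly independent matchings. Its correction terms involve only the distribution of a single tuple.

\begin{lemma}\label{lem:union}
Let $2\le j<d$ and $n/K^7\le m\le2n/K^6$. Let $\bT=(T_1,\dots,T_m)$ be random pairwise disjoint perfect matchings in $[n]^j$ with union $G$, and let $\iota\in[m]$ be an independent uniform index. Then there is a random variable $Y$, jointly distributed with $\bT$, such that $H(Y)\le K\big(\TC(\bT)+mn/K^5\big)$ and
\[
\frac1{mn}\sum_{y=1}^mH(T_y|G,Y)\le\log m+1-j+\frac1{\lambda m}\sum_{i=1}^m\df(x_i|Y)-\Big(1-\frac{j+1}\lambda\Big)I(\iota;x_\iota)+O\Big(\frac d{\sqrt K}\Big).
\]
\end{lemma}

\begin{proof}
Among all random variables jointly distributed with $\bT$, choose $Y$ so that
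\[
\Psi(Y)=\TC(\bT|Y)+\frac n{K^6}\sum_iH(x_i|Y)+\frac{H(Y)}K
\]
is within $1$ of its infimum. Comparing with a constant variable gives the bound on $H(Y)$.

\medskip\noindent\emph{Resampling.}
Fix $y\in[m]$. Let $T'$ be drawn from the law of $T_y$ given $(G,Y)$, conditionally independently of $\bT$. Define the \emph{pieces} $P_i=T'\cap T_i$, and put $a_i=|P_i|$ and $\bP=(P_1,\dots,P_m)$. The pieces partition $T'$, so $\sum_ia_i=n$ and $H(\bP)\le nd\log n$. The inequality $\Psi(Y,\bP)\ge\Psi(Y)-1$ reads
\[
\sum_iI(T_i;\bP|Y)+\frac n{K^6}\sum_iI(x_i;\bP|Y)\le I(\bT;\bP|Y)+\frac{H(\bP|Y)}K+1.
\]
This has two consequences. First,
\begin{equation}\label{eq:stable}
\sum_iI(x_i;\bP|Y)\le K^7.
\end{equation}
Second, $I(\bT;\bP|Y)\ge\sum_iI(T_i;P_i|Y)-O(n/\sqrt K)$. Define $\Sigma$ by
\[
\sum_iH(P_i|T_i,Y)=n(\log m+1)-\Sigma.
\]
Since $H(T_y|G,Y)=H(\bP|\bT,Y)=H(\bP|Y)-I(\bT;\bP|Y)$, we obtain
\begin{equation}\label{eq:resample}
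H(T_y|G,Y)\le n(\log m+1)-\Sigma-\TC(\bP|Y)+O(n/\sqrt K).
\end{equation}

\medskip\noindent\emph{The correlation between the pieces.}
List each $P_i$ in an independent uniformly random order as $z_{i,1},\dots,z_{i,a_i}$. This does not change the total correlation. For $r\le a_i$, let $F_{i,r}=(Y,a_i,z_{i,1},\dots,z_{i,r-1})$. Call the $l$th coordinate of $x\in[n]^j$ \emph{heavy} if, given $F_{i,r}$ and given that $z_{i,r}$ agrees with $x$ in the first $l-1$ coordinates, it also agrees in the $l$th with probability greater than $1/(a_iK)$. (If the condition has probability zero, the coordinate is not heavy.) Let $\hv_{i,r}(x)$ be the number of heavy coordinates of $x$.

Expand $\TC(\bP|Y)$ by the chain rule for relative entropy. We expose the pieces in decreasing order of independent uniform times, and within a piece we expose first its size and then its tuples, one coordinate at a time. To the $l$th coordinate of $z_{i,r}$ we apply Lemma~\ref{lem:avail}, conditionally on $Y$ and $a_i$. Here $O_{i'}$ is the set of $l$th coordinates in $P_{i'}$, the distribution $\pi$ is the law of the current coordinate given $Y$ and the exposed part of its own piece, and $\Lambda=\{v:\pi(v)\le1/(a_iK)\}$. As $|O_i|=a_i$, we may take $\delta=1/K$. Summing over all coordinates gives
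\begin{equation}\label{eq:TCP}
\TC(\bP|Y)\ge jn-\E\sum_{i,r}\hv_{i,r}(z_{i,r})-3jn/\sqrt K.
\end{equation}

\medskip\noindent\emph{Bounding the number of heavy coordinates.}
Let $\kappa$ be the expectation of the sum, over $i$ and $r\le a_i$, of the relative entropy of the law of $z_{i,r}$ given $(F_{i,r},T_i)$ with respect to the uniform distribution on $T_i$. Computing the entropy of the ordered pieces in two ways gives
\[
\sum_i\big(H(P_i|T_i,Y)+\E\log a_i!\big)=\sum_iH(a_i|T_i,Y)+n\log n-\kappa.
\]
Put $s=n/m$ and $b_i=\log\max\{1,a_i/(es)\}$. We have $\log a_i!\ge a_i\log a_i-a_i$ and $a_i\log(a_i/s)-a_i+s\ge a_ib_i$. It follows that
\begin{equation}\label{eq:kappa}
\kappa+\E\sum_ia_ib_i\le\Sigma+m\log(n+1).
\end{equation}

Let $\mu_i$, $\mu_{i,r}$ and $\mu_i'$ be the laws of $x_i$ given $Y$, given $F_{i,r}$ and given $(Y,\bP)$, respectively. Define
\[
\phi_i(x)=\log\big(n^j\mu_i(x)+e^{-\lambda}\big),\qquad
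f(x)=f_{i,r}(x)=\exp\bigg(\frac{\lambda\hv_{i,r}(x)-\phi_i(x)}{j+1}-b_i\bigg).
\]
The function $f$ is determined by $F_{i,r}$, and $f\le e^{\lambda-b_i}$. Given the preceding coordinates, at most $a_iK$ values of a coordinate are heavy. Since $a_ie^{-b_i}\le es$, we get
\[
\E_{\mu_i}f^{j+1}\le n^{-j}\sum_xe^{(\lambda-b_i)\hv_{i,r}(x)}\le\Big(1+\frac{a_iK}ne^{\lambda-b_i}\Big)^j\le\Big(1+\frac1K\Big)^j,
\]
and so $\E_{\mu_i}f\le1+1/K$. Pointwise, $\mu_{i,r}\le(1+1/K)\mu_i+(1+K)(\sqrt{\mu_{i,r}}-\sqrt{\mu_i})^2$. Hence (E2) gives
\[
\E_{\mu_{i,r}}f-1\le3/K+2Ke^{\lambda-b_i}D(\mu_{i,r}\|\mu_i).
\]
By convexity, $D(\mu_{i,r}\|\mu_i)\le\E[D(\mu_i'\|\mu_i)\,|\,F_{i,r}]$, and $\E\,D(\mu_i'\|\mu_i)=I(x_i;\bP|Y)$. Using $a_ie^{-b_i}\le es$ again, together with~\eqref{eq:stable} and $s\le K^7$, we find that
\[
\E\sum_{i,r}\big(\E_{\mu_{i,r}}f_{i,r}-1\big)\le3n/K+2Ke^\lambda\cdot es\cdot K^7=O(n/K).
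\]
Now apply (E1) with $f_{i,r}$ to each term of $\kappa$. Given $F_{i,r}$, the average of $f_{i,r}$ over $T_i$ has expectation $\E_{\mu_{i,r}}f_{i,r}$, so $\kappa\ge\E\sum_{i,r}\log f_{i,r}(z_{i,r})-O(n/K)$. By~\eqref{eq:kappa} and~\eqref{eq:range}, this implies
\[
\E\sum_{i,r}\hv_{i,r}(z_{i,r})\le\frac1\lambda\E\sum_i\sum_{x\in P_i}\phi_i(x)+\frac{j+1}\lambda\Sigma+O(n/K).
\]
Substituting into~\eqref{eq:TCP} and~\eqref{eq:resample}, we arrive at
\begin{equation}\label{eq:oney}
H(T_y|G,Y)\le n(\log m+1-j)+\frac1\lambda\E\sum_i\sum_{x\in P_i}\phi_i(x)-\Big(1-\frac{j+1}\lambda\Big)\Sigma+O\Big(\frac{dn}{\sqrt K}\Big).
\end{equation}

\medskip\noindent\emph{Averaging over $y$.}
Given $(\bT,Y)$ and $x\in G$, the probabilities that $x\in T'$, for the $m$ choices of $y$, sum to one. So the average over $y$ of $\E\sum_i\sum_{x\in P_i}\phi_i(x)$ is
\[
\frac nm\sum_i\E\phi_i(x_i)\le\frac nm\sum_i\df(x_i|Y)+ne^{-\lambda}.
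\]
Next, let $p_x=\Pr[\iota=y\,|\,x_\iota=x]$. Compare the conditional law of $P_i$ with the distribution on subsets $P\subseteq T_i$ proportional to $\prod_{x\in P}p_x$, whose normalizing constant is $\prod_{x\in T_i}(1+p_x)$. Nonnegativity of relative entropy gives
\[
\sum_iH(P_i|T_i,Y)\le\E\sum_{x\in T'}\log(1/p_x)+\E\sum_{x\in G}p_x.
\]
As $T'$ has the same law as $T_y$, the right-hand side averages to $nH(\iota|x_\iota)+n$. Thus the average of $\Sigma$ is at least $nI(\iota;x_\iota)$. Since $j+1\le\lambda$, averaging~\eqref{eq:oney} proves the lemma.
\end{proof}

\subsection{Exposing the squares}

When we sum Lemma~\ref{lem:union} over the squares, the negative correction term will outweigh the positive one. This is where the full strength of~\eqref{eq:range} is used.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $\mathcal D\subseteq[n]^d$ be a uniformly random design, and let $\mathcal D_j$ be its projection to the first $j$ coordinates, so that $\mathcal D_2=[n]^2$. For $2\le j<d$ and $y\in[n]$, let $T_y^j=\{x:(x,y)\in\mathcal D_{j+1}\}$. For each $j$, these perfect matchings partition $\mathcal D_j$. Choose $Y_0$, jointly distributed with $\mathcal D$, so that
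\[
\sum_{j,y}\big(H(T_y^j|Y_0)+nH(x_y^j|Y_0)\big)+KH(Y_0)
\]
is within $1$ of its infimum. Then $H(Y_0)\le3d^2n^2(\log n)/K$, and every further random variable $Y'$ satisfies
\begin{equation}\label{eq:global}
\sum_{j,y}\big(I(T_y^j;Y'|Y_0)+nI(x_y^j;Y'|Y_0)\big)\le KH(Y'|Y_0)+1.
\end{equation}
Let $\xi=(\xi_1,\dots,\xi_d)$ be a uniform block of $\mathcal D$, and put $\delta_l=\df(\xi_l\,|\,\xi_1,\dots,\xi_{l-1},Y_0)\ge0$. Note that $\delta_1=\delta_2=0$.

Fix $j$, and drop it from the superscripts. Let $m$ be as in Lemma~\ref{lem:union}. For each $m$-set $S\subseteq[n]$, apply that lemma to $(T_y)_{y\in S}$, conditionally on each value of $Y_0$. We obtain variables $Y_S$, which we take to be conditionally independent given $(\mathcal D,Y_0)$. Write $G_S=\bigcup_{y\in S}T_y$. We now average the terms of the lemma over a uniformly random $S$.

First, apply~\eqref{eq:global} with $Y'$ consisting of fewer than $m$ of the matchings. Given $Y_0$, the mutual information between $Y'$ and a uniformly chosen further matching is then at most $2Kmd\log n$ on average. By the chain rule, $\E_S\TC((T_y)_{y\in S}|Y_0)\le2Km^2d\log n$, and hence
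\begin{equation}\label{eq:YS}
\E_SH(Y_S|Y_0)\le mn/K^3.
\end{equation}

Second, apply~\eqref{eq:global} with $Y'$ consisting of the variables $Y_S$ for $\lfloor n/m\rfloor$ random disjoint sets $S$. By~\eqref{eq:YS}, this gives $\E_S\frac1m\sum_{y\in S}I(x_y;Y_S|Y_0)\le2/K^2$. Since $\xi_{j+1}$ is uniform and independent of $Y_0$, we deduce that
\[
\E_S\frac1m\sum_{y\in S}\df(x_y|Y_0,Y_S)\le\delta_3+\dots+\delta_{j+1}+2/K^2.
\]

Third, let $f(x,y)=\big(n\Pr[\xi_{j+1}=y\,|\,(\xi_1,\dots,\xi_j)=x,\,Y_0]\big)^\alpha$. Then $f\le e^\lambda$, and $\sum_yf(x,y)\le n$ by concavity. Let $\iota,\iota'$ be independent uniform elements of $S$. After averaging over $S$, the pair $(x_\iota,\iota)$ is distributed as $(\xi_1,\dots,\xi_{j+1})$, while $\iota'$ equals $\iota$ with probability $1/m$ and is otherwise uniform on the other symbols. So (E1) gives
\[
\E_SI(\iota;x_\iota|Y_0)\ge\E\log f(x_\iota,\iota)-\E f(x_\iota,\iota')+1\ge\alpha\delta_{j+1}-\frac{e^\lambda}m-\frac1{n-1}.
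\]
Lemma~\ref{lem:union} therefore yields
\begin{equation}\label{eq:avgS}
\E_S\frac1{mn}\sum_{y\in S}H(T_y|G_S,Y_0,Y_S)\le\log m+1-j+e_j+O(d/\sqrt K),
\end{equation}
where $e_j=\frac1\lambda(\delta_3+\dots+\delta_{j+1})-\alpha\big(1-\frac{j+1}\lambda\big)\delta_{j+1}$.

We can now bound $H(\mathcal D_{j+1}|\mathcal D_j,Y_0)$. Put $m_0=\lceil n/K^7\rceil$. Split $[n]$ at random into groups, each consisting of $K$ batches of $m_0$ symbols, with fewer than $Km_0$ symbols left over. Reveal $T_y$ for the leftover symbols, at a cost of at most $n\log n$ each. Then reveal, for every remaining tuple of $\mathcal D_j$, the group containing its symbol. This costs at most $n^2\log(n/(Km_0))$.

In each group we process the batches in turn. When $t$ batches remain, their union $S$ is a uniformly random set of size $m=tm_0$, and $G_S$ is already known. Given $S$, the next batch is a uniform $m_0$-subset of $S$. We reveal $Y_S$, and then $T_y$ for each $y$ in this batch. By~\eqref{eq:YS} and~\eqref{eq:avgS}, the average cost is at most
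\[
m_0n\big(\log(tm_0)+1-j+e_j+O(d/\sqrt K)\big).
\]
The mean of $\log t$ over $t\in[K]$ is $\log K-1+O((\log K)/K)$. Adding everything up,
\[
H(\mathcal D_{j+1}|\mathcal D_j,Y_0)\le n^2\big(\log n-j+e_j+O(d/\sqrt K)\big).
\]

Finally, the coefficient of $\delta_l$ in $\sum_{j=2}^{d-1}e_j$ is $(d-l+1-\alpha\lambda+\alpha l)/\lambda$, which is at most zero by~\eqref{eq:range}. Hence
\[
H(\mathcal D)\le H(Y_0)+\sum_{j=2}^{d-1}H(\mathcal D_{j+1}|\mathcal D_j,Y_0)\le n^2\bigg((d-2)\log n-\binom d2+1+O\Big(\frac{d^2}{\sqrt K}\Big)\bigg),
\]
which is the upper bound in~\eqref{eq:goal}.
\end{proof}

\section{Constructions}\label{sec:lower}

To prove the lower bound, we split the vertices of $\Gamma(n)$ into a small \emph{hub} and $h$ \emph{petals}. We first find many packings that cover almost all edges between different petals and no other edges. We then show that each such packing extends to a design.

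The letters used in Section~\ref{sec:upper} are now free again. Let $\zeta=\eps/2500$, let $q$ be a prime with $\log n\le q\le2\log n$, and let $g$ be the largest power of $q$ not exceeding $n^{1-\zeta}$. Put
\[
h=\lfloor n/g\rfloor-1,\qquad w_0=\lfloor(n-n^{1-2\zeta})/h\rfloor,\qquad u=n-hw_0.
\]
In each part, the hub will have $u$ vertices and every petal will have $w_0$. Since $hg\le n-g$ and $n\le(h+2)g$, we have
\begin{equation}\label{eq:sizes}
h=n^{\zeta+o(1)},\qquad u\sim n^{1-2\zeta},\qquad g\le w_0\le w_0+u\le g+n^{1-2\zeta+o(1)}.
\end{equation}
Further, let $\theta=n^{-\eps/20}$ and $m=\lceil n^{1-\eps/2}\rceil$. Let $w$ be the least multiple of $m$ exceeding $w_0+n^{1-12\zeta}$, and put $p=m/w$. Then
\begin{equation}\label{eq:theta}
e^d\le\theta^{10}m,\qquad p\le\theta,\qquad\theta^{10}w\ge1,\qquad\theta^{1/5}=n^{-25\zeta}.
\end{equation}

\subsection{A planted model}

Let $1\le j<d$, and let $R$ be a set of at most $n^2$ \emph{rows}. Suppose that, for each $l\in[j]$, we have a partition $\mathcal Q_l$ of $R$ into \emph{cells} whose sizes lie between $(1+\theta)mw$ and $(1+3\theta)mw$. Consider an array $A\in[w]^{R\times j}$ with columns $A_1,\dots,A_j$, and a colouring $c\in[m]^R$. Two rows \emph{clash} if they have the same colour and, for some $l$, they lie in the same cell of $\mathcal Q_l$ and agree in $A_l$. The next lemma says that a colouring with few clashes can be hidden in an array that looks almost uniform, even to an observer who knows some of the colours.

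\begin{lemma}\label{lem:planted}
There is a random pair $(A^*,c)\in[w]^{R\times j}\times[m]^R$ such that
\begin{enumerate}[(a)]
\item all clashes can be removed by deleting at most $4j\theta|R|$ rows in expectation,
\item $\df(A^*,c)\le j|R|$, and
\item $\E_S\df(A^*,c[S])=O(j^2\theta^{3/2}|R|)$, where $S\subseteq R$ is $\theta$-random.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an order on $R$. Given a colouring $c$ and a cell $Q$, for each colour appearing at least $w$ times in $Q$, call the first $w$ rows of that colour in $Q$ a \emph{tied set}. A vector in $[w]^Q$ \emph{respects} $c$ if it is bijective on every tied set. Let $p_Q(c)$ be the probability that a uniform vector respects $c$, and let $\tau_Q(c)\le|Q|$ be the number of tied rows. Since $w!\ge(w/e)^w$, we have
\begin{equation}\label{eq:pQ}
p_Q(c)\ge e^{-\tau_Q(c)}.
\end{equation}
Choose $c$ uniformly. Given $c$, choose the vectors $A_l^*[Q]$, for $l\in[j]$ and $Q\in\mathcal Q_l$, independently and uniformly among those respecting $c$. Part (b) follows from~\eqref{eq:pQ}.

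Call $(c,S)$ \emph{typical} if, in every cell, every colour appears on between $w$ and $2w$ rows, at most $2\theta w$ of which lie in $S$. By Chernoff's inequality, this fails with probability $n^{-\omega(1)}$. When it holds, all but $3j\theta|R|$ rows are tied in each of their $j$ cells, and no two such rows clash. This proves (a).

For (c), let $c'$ be uniform subject to $c'[S]=c[S]$. For a uniform $X\in[w]^Q$, define
\[
\rho_Q=\Pr[X\text{ respects }c'\mid X\text{ respects }c]\,/\,p_Q(c').
\]
The density of $(A^*,c[S])$ with respect to the uniform distribution is the expectation over $c'$ of
\[
\prod_l\prod_{Q\in\mathcal Q_l}\frac{\mathbf 1[A_l^*[Q]\text{ respects }c']}{p_Q(c')}.
\]
Apply Jensen's inequality to the choice of $A^*$, then H\"older's inequality to the product over $l$, and use that $c'$ is independent on disjoint cells. This gives
\begin{equation}\label{eq:holder}
\df(A^*,c[S])\le\E_c\log\E_{c'}\prod_l\prod_{Q\in\mathcal Q_l}\rho_Q\le\frac1j\sum_l\sum_{Q\in\mathcal Q_l}\E_c\log\E_{c'}\rho_Q^j.
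\end{equation}

Fix $Q$, and split it into \emph{pieces} according to the value of $(c,c')$. We claim that
\begin{equation}\label{eq:rho}
\log\rho_Q\le\sum_{\text{pieces }P}|P|\min\big\{1,6\sqrt{|P|/w}\big\}.
\end{equation}
We may assume that $\rho_Q>0$. Let $\nu$ be uniform on the vectors respecting $c$, and let $\nu'$ be uniform on those respecting both colourings. By~\eqref{eq:pQ}, $\log\rho_Q\le\tau_Q(c')-D(\nu'\|\nu)$. Expand this relative entropy by the chain rule. We expose the colour classes of $c$ in decreasing order of independent uniform times, and the rows of each class in a uniformly random order.

Consider a row that lies in a tied set $T$ of $c'$ and in a piece of size $a$. Under $\nu$ the classes are independent, and the conditional law $\pi$ of the entry in this row is uniform on $z$ symbols. Here $z=w$ if the row is not tied for $c$. Otherwise $z$ depends only on the order within the class, and is uniform on $[w]$. In both cases $\E z^{-1/2}\le2/\sqrt w$. Let $O_y$ be the set of entries in the rows of $T$ to which $c$ gives colour $y$. Under $\nu'$ these sets partition $[w]$. With the orders inside the classes fixed, Lemma~\ref{lem:avail} applies with $\Lambda=[w]$ and $\delta=a/z$. So this row contributes at least $1-6\sqrt{a/w}$ to $D(\nu'\|\nu)$ on average. As every row contributes at least zero,~\eqref{eq:rho} follows.

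Now let $(c,S)$ be typical, and consider the class of colour $y$ in $Q$. Call a piece of this class \emph{large} if it has more than $\theta^3w$ rows or if $c'=y$ on it. There are at most $\ell=\lceil3\theta^{-3}\rceil$ large pieces, and the other pieces contribute $O(\theta^{3/2}w)$ to~\eqref{eq:rho}. A large piece with $a_0$ rows in $S$ and $a_1$ rows outside $S$ contributes at most
\[
a_1+6a_0\sqrt{a_0/w}+6a_0\sqrt{a_1/w}\le(1+1/j)a_1+6a_0\sqrt{a_0/w}+9ja_0^2/w.
\]
At most one piece of the class meets $S$, and it has $a_0\le2\theta w$. Writing $N_y$ for the number of rows outside $S$ in large pieces of the class, we conclude that
\[
j\log\rho_Q\le(j+1)\sum_yN_y+O(j^2\theta^{3/2}mw).
\]
Given $(c,S)$, the variables $N_y$ are independent. Summing over the possible $\ell$-sets containing the $c'$-colours of the large pieces, and using~\eqref{eq:theta}, we get
\[
\E_{c'}e^{(j+1)N_y}\le m^\ell\big(1+\ell e^{j+1}/m\big)^{2w}=\exp\big(O(\theta^2w)\big).
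\]
Thus $\log\E_{c'}\rho_Q^j=O(j^2\theta^{3/2}|Q|)$ for typical pairs. Atypical pairs contribute negligibly, because $\rho_Q\le e^{|Q|}$ always. Part (c) now follows from~\eqref{eq:holder}.
\end{proof}

\subsection{Approximate designs}

Put $M=\lceil(1+2\theta)h(h-1)w^2\rceil$. A \emph{pattern} is an array $\bar X\in[h]^{M\times d}$ in which every row has distinct entries and, in any two columns, every ordered pair of distinct symbols appears $(1+2\theta\pm\theta/2)w^2$ times. Given also $X\in[w]^{M\times d}$, we view the rows of $(\bar X,X)$ as blocks of $\Gamma(hw)$, with each part identified with $[h]\times[w]$.

\begin{proposition}\label{prop:lift}
For every pattern $\bar X$ there is a random $X\in[w]^{M\times d}$ with $\df(X)\le\binom d2M$ such that $(\bar X,X)$ can be made into a packing by deleting at most $\theta^{1/5}M$ rows in expectation.
\end{proposition}

\begin{proof}
We construct the columns in turn, starting with a uniform $X_1$. Write $X_{\le j}$ for the first $j$ columns. For a suitable absolute constant $C$ and a $p$-random set $S$ of rows, we maintain
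\begin{equation}\label{eq:inv}
\df(X_{\le j})\le\binom j2M\qquad\text{and}\qquad\E_S\df(X_{\le j}[S])\le Cjd^2\theta^{1/2}pM.
\end{equation}
Rows that cause clashes are marked, but are not deleted until the end. In this way, the errors made in one step do not affect~\eqref{eq:inv}.

Suppose $X_{\le j}$ has been constructed. Identify $[w]$ with $[w/m]\times[m]$. The next column will be $X_{j+1}=(\gamma,c)$, where $\gamma\in[w/m]^M$ is uniform and independent of $X_{\le j}$. Split the rows into \emph{groups} according to the value of $(\bar X_{j+1},\gamma)$. For $l\in[j]$, let $\mathcal Q_l$ split each group into $h-1$ cells according to the value of $\bar X_l$. Each cell has binomial size with mean $(1+2\theta\pm\theta/2)mw$. So, with probability $1-n^{-\omega(1)}$, Lemma~\ref{lem:planted} applies to every group. If it does not, we choose $c$ uniformly and mark all rows. This case adds nothing to the deficiencies below and adds $o(1)$ to the expected number of marked rows, so we ignore it.

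Condition on $\gamma$. For a group $R$, let $A_R=X_{\le j}[R]$, and let $(A_R^*,c_R)$ be given by Lemma~\ref{lem:planted}. Using (E4) twice, couple $A_R$ with $A_R^*$ so that the expected number of rows in which they differ is at most
\begin{equation}\label{eq:differ}
\sqrt{|R|\df(A_R)}+\sqrt{|R|\df(A_R^*)}.
\end{equation}
Extend the coupling so that $c_R$ is conditionally independent of $A_R$ given $A_R^*$. Given $X_{\le j}$, we draw $(A_R^*,c_R)$ from its conditional law given $A_R$, independently for the different groups, and set $c[R]=c_R$.

For any fixed set $S$ of rows, the chain rule and these conditional independences give
\begin{align*}
\df(X_{\le j+1}[S])-\df(X_{\le j}[S])&\le\df(c[S]\mid X_{\le j},\gamma)\\
&=\E_\gamma\sum_R\df(c_R[S\cap R]\mid A_R)\le\E_\gamma\sum_R\df(c_R[S\cap R]\mid A_R^*).
\end{align*}
If $S$ contains all rows, this is at most $jM$ by Lemma~\ref{lem:planted}(b). A $p$-random set is a $(p/\theta)$-random subset of a $\theta$-random set. So for $p$-random $S$, (E3) and Lemma~\ref{lem:planted}(c) bound the expectation by $(p/\theta)\cdot O(d^2\theta^{3/2}M)$. This proves~\eqref{eq:inv} for $j+1$.

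In each group, mark the rows where $A_R$ and $A_R^*$ differ, and the rows deleted in Lemma~\ref{lem:planted}(a). Two rows of $(\bar X,X)$ that agree in column $j+1$ and in an earlier column lie in a common group $R$ and clash in $(A_R,c_R)$. Hence one of them is marked.

It remains to count the marked rows. For each of the $1/p$ elements of $[w/m]$, the rows on which $\gamma$ takes that value form a $p$-random set, and this set is a union of groups. By superadditivity of deficiency and~\eqref{eq:inv}, $\E_\gamma\sum_R\df(A_R)=O(d^3\theta^{1/2}M)$. Lemma~\ref{lem:planted}(c) gives the same bound for $\sum_R\df(A_R^*)$. By~\eqref{eq:differ} and the Cauchy--Schwarz inequality, we mark $O(d^{3/2}\theta^{1/4}M)$ rows in expectation in this step, and hence at most $\theta^{1/5}M$ in total.
\end{proof}

\subsection{Decomposing nearly complete graphs}

Put $\Delta_0=\lceil n^{1-3\zeta/2}\rceil$, and note that $d\le q$ and $q^C\Delta_0/g\to0$ for every constant $C$. Our next goal is the following.

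\begin{proposition}\label{prop:dense}
Let $g\le v\le g+\Delta_0$, and let $Z\subseteq\Gamma(v)$ be balanced with maximum degree at most $\Delta_0$. Then $\Gamma(v)-Z$ decomposes into blocks.
\end{proposition}

Let $V$ be an $\F_q$-vector space of size $g$. Take pairwise non-proportional nonzero linear forms $\ell_1,\dots,\ell_{q+1}$ in two variables over $\F_q$, viewed as maps $V^2\to V$. We call the elements of $V^2$ \emph{points} and the fibres of these maps \emph{lines}. Each line has $g$ points, and two lines share at most one point. A set of points is \emph{$\Delta$-sparse} if it has at most $\Delta$ points on every line.

Identify each part of $\Gamma(g)$ with $V$, and identify a point $B$ with the block $(\ell_1(B),\dots,\ell_d(B))$. These blocks form a design, called the \emph{template}. We write $B(e)$ for the point whose block contains the edge $e$. For every subspace $W\le V$, the blocks in a coset of $W^2$ decompose a copy of $\Gamma(|W|)$. The following trade changes just four edges.

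\begin{lemma}\label{lem:trade}
Let $i\ne j$, and let $a,a'\in V_i$ and $b,b'\in V_j$ be such that $W=\langle a'-a,b'-b\rangle$ has dimension two. Let $S=B(ab)+W^2$ and $S^*=S\setminus\{B(ab),B(a'b')\}$. Then
\[
ab+a'b'-a'b-ab'+\sum_{B\in S^*}B
\]
is a sum of blocks.
\end{lemma}

\begin{proof}
The sets $S_1=B(ab)+\langle a'-a\rangle^2$ and $S_2=B(ab)+\langle b'-b\rangle^2$ lie in $S$ and share only $B(ab)$. Interchange $a$ and $a'$ in all blocks of $S_1$, and interchange $b$ and $b'$ in all blocks of $S_2$. Either operation alone preserves the sum of the blocks, since it applies an automorphism to a copy of $\Gamma(q)$. The only edge affected by both is the edge $ab$ of $B(ab)$. So the sum of the blocks of $S$, which was a copy of $\Gamma(q^2)$, changes by
\[
(a'b'-ab)-(a'b-ab)-(ab'-ab)=ab+a'b'-a'b-ab'.
\]
The image of $B(ab)$ contains $a'b'$, and the image of $B(a'b)$ contains $ab$. These two images differ in every other part, because $B(ab)$ and $B(a'b)$ share only $b$. The blocks $B(a'b')$ and $B(ab)$ also differ in every part, because $\dim W=2$. We can therefore permute the vertices of $\Gamma(q^2)$ within each part other than $V_i$ and $V_j$ so that the two images become $B(a'b')$ and $B(ab)$. This does not change the sum, and deleting these two blocks proves the lemma.
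\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
We proceed in four steps.

\medskip\noindent\emph{Reducing to $v=g$.}
Declare $v-g$ vertices of each part to be \emph{extra}, and the others \emph{ordinary}. We will remove edge-disjoint blocks of $\Gamma(v)-Z$, each containing an extra vertex. An ordinary vertex automatically lies in at most $d\Delta_0$ of them. First, greedily cover each edge between two extra vertices by a block whose other vertices are ordinary. This uses each extra vertex at most $d\Delta_0$ times, so there are always choices available.

Then treat the extra vertices $x$ in turn. The remaining neighbours of $x$ are ordinary, and there are equally many, and at least $g/2$, in each of the other parts. Each has $O(d\Delta_0)$ non-neighbours in each part other than its own. Applying Hall's theorem one part at a time, we partition these neighbours into cliques on $d-1$ vertices, and so cover all edges at $x$. We may therefore assume that $v=g$ and that $Z$ is balanced with maximum degree at most $\Delta=2d\Delta_0$.

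\medskip\noindent\emph{Placing the template.}
Identify the parts with $V$ by independent uniformly random bijections. Given a line and two parts, the edges $e$ between these parts with $B(e)$ on the line form either a star or a uniformly random perfect matching. A star contains at most $\Delta$ edges of $Z$. The matching contains $t=6\Delta$ or more with probability at most $\binom gt\Delta^t(g-t)!/g!=\Delta^t/t!\le2^{-t}$. So we may assume that $\mathcal R_0=\{B(e):e\in Z\}$ is $\Delta_1$-sparse, where $\Delta_1=3d^2\Delta$. The graph $J=\sum_{B\in\mathcal R_0}B-Z$ is balanced and has maximum degree at most $\Delta_1$.

\medskip\noindent\emph{Correcting the degrees.}
The degrees of $J$ have the same sum in every part. Hence there is a list of at most $\Delta_1g$ blocks, not necessarily edge-disjoint, in which every vertex appears as often as its degree in $J$. For each $B^0$ in this list we will choose template blocks $B^1,\dots,B^{d-1}$, and form the $d$ blocks
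\[
C^t=(B_1^{t+1},B_2^{t+2},\dots,B_d^{t+d}),\qquad t\in\mathbb Z_d,
\]
where subscripts denote coordinates and superscripts are taken modulo $d$. The \emph{new points} of this step are $B^1,\dots,B^{d-1}$ and the points $B(e)$ for the edges $e$ of the blocks $C^t$. There are at most $d^3$ of them. Put $\Delta_2=q^8\Delta_1$. We claim that the choices can be made so that all new points, over all steps, are distinct and outside $\mathcal R_0$, and so that together with $\mathcal R_0$ they form a $2\Delta_2$-sparse set $\mathcal R$.

At a given step, choose $B^1,\dots,B^{d-1}$ independently and uniformly. Each new point is uniform on $V^2$, except that for each vertex of $B^0$ there are $d-1$ new points confined to, and uniform on, the line of template blocks through that vertex.

Two new points of the step coincide with probability at most $1/g$. This is clear if one of them depends on some $B^t$, $t\ne0$, on which the other does not. Otherwise, either one is $B^t$ and the other comes from an edge between $B^t$ and $B^0$, or they come from two edges between the same blocks $B^t$ and $B^{t'}$, where $t\ne0$. In the latter case the two edges meet $B^t$ in different parts. In both cases a coincidence forces the common point to be $B^t$. Then $B^t$ agrees with another of $B^0,\dots,B^{d-1}$ in a specified coordinate, which has probability $1/g$.

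Call a line \emph{full} if it already contains at least $\Delta_2$ points of $\mathcal R$. Since $|\mathcal R|\le2d^3\Delta_1g$ at all times, at most $4g/q^4$ lines are full. With probability $1-O(d^6/g+d^3\Delta_2/g+d^3/q^4)>0$, the new points are distinct, avoid the earlier points, and lie on no full line except one to which they are confined. We fix such a choice. No line then ever receives more than $\Delta_2+d^3+d\Delta_1\le2\Delta_2$ points, which proves the claim.

Call the blocks of $\mathcal R_0$ and all the blocks $B^t$ with $t\ne0$ \emph{removed}. Summing over all steps, put $E=J+\sum_{t\ne0}B^t-\sum_tC^t$. Then
\begin{equation}\label{eq:identity}
\Gamma(g)-Z=\sum C^t+E+\sum_{B\text{ not removed}}B.
\end{equation}
The coefficients of $E$ are $0$ and $\pm1$, and every vertex has as many positive as negative edges to each part. For every edge $e$ of $E$ we have $B(e)\in\mathcal R$. For the negative edges, the blocks $B(e)$ are distinct and not removed.

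\medskip\noindent\emph{Absorbing $E$.}
Split $E$ into closed trails, each alternating in sign and lying between two parts. Consider such a trail $v_1v_2\dots v_{2r}$ between $V_i$ and $V_j$, where $r\ge2$. For each position $t$, introduce a variable $\hat v_t$ that ranges over whichever of these two parts does not contain $v_t$. Different trails use different variables. Form the quadrilaterals
\[
v_tv_{t+1}\hat v_{t+1}\hat v_t\quad(t\in\mathbb Z_{2r})\qquad\text{and}\qquad\hat v_t\hat v_{t+1}\hat v_{2r-t}\hat v_{2r+1-t}\quad(1\le t<r),
\]
called \emph{outer} and \emph{inner faces}, respectively. They quadrangulate a disc bounded by the trail. Orient the faces consistently, and give an edge of a face a positive sign if it is directed from $V_i$ to $V_j$, and a negative sign otherwise. Each interior edge has opposite signs in its two faces. So, for suitable orientations of the discs, the signed faces sum to $E$. Each variable lies in at most four faces.

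For a face $f=ab+a'b'-a'b-ab'$, consider the $q^4$ expressions
\[
B(ab)+\mathbf c\,(a'-a)+\mathbf c'(b'-b),\qquad\mathbf c,\mathbf c'\in\F_q^2.
\]
These are distinct affine functions of the variables. Let $S_f^*$ consist of all of them except $B(ab)$ and $B(a'b')$. Choose the variables independently and uniformly. In an inner face, every expression is uniform on $V^2$. In an outer face with boundary edge $e$, the only constant expression is $B(e)$, and it belongs to $S_f^*$ only if $e$ is negative. Every other expression of that face is uniform on $V^2$ or on a line through $B(e)$.

We check that two distinct faces $f,f'$ that share a variable have no common function in $S_f^*$ and $S_{f'}^*$. Such a function could involve only the shared variables. Suppose first that $f$ is inner. Each of its expressions involves a variable from $V_i$ and one from $V_j$, and the only expression involving just the two ends of an edge $e$ is $B(e)$. So the function is $B(e)$ for a shared edge $e$. Suppose next that both faces are outer, with boundary edges $v_tv_{t-1}$ and $v_tv_{t+1}$. Then
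\[
B(v_t\hat v_t)+\mathbf c\,(v_{t-1}-\hat v_t)=B(v_t\hat v_t)+\mathbf c'(v_{t+1}-\hat v_t)
\]
identically, for some $\mathbf c,\mathbf c'$. As $v_{t-1}\ne v_{t+1}$, this forces $\mathbf c=\mathbf c'=0$, and again the function is $B(e)$ for a shared edge $e$. But $e$ is positive in one of the two faces, and there $B(e)$ was omitted.

Now consider three kinds of bad event:
\begin{enumerate}[(i)]
\item $a'-a$ and $b'-b$ are linearly dependent for some given face;
\item a given non-constant member of some $S_f^*$ takes a value in $\mathcal R$;
\item two given non-constant members of the sets $S_f^*$ take the same value.
\end{enumerate}
An event of the first kind has probability at most $(q+1)/g$, and one of the second kind has probability at most $2\Delta_2/g$. By the previous paragraph, an event of the third kind has probability at most $1/g$. This improves to $1/g^2$ unless the two faces share a variable or the two expressions are confined to the same line. Since $\mathcal R$ is $2\Delta_2$-sparse, there are at most $q^{O(1)}\Delta_2g$ expressions, and at most $q^{O(1)}\Delta_2$ are confined to any one line. Thus the bad events involving any one variable have total probability at most $q^{O(1)}\Delta_2/g=o(1)$, and each bad event involves at most eight variables.

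By the Lov\'asz Local Lemma~\cite{AS}, all bad events can be avoided if, for each of them, the bad events that share a variable with it (itself included) have total probability at most $1/4$. We may therefore fix the variables so that Lemma~\ref{lem:trade} applies to every face, and so that the sets $S_f^*$ are disjoint and contain no removed block. Summing that lemma over the faces shows that the right-hand side of~\eqref{eq:identity} is a sum of blocks, as required.
\end{proof}

\subsection{Completing and counting}

Split each part $V_i$ of $\Gamma(n)$ into a set $U_i$ of size $u$ and sets $W_{1,i},\dots,W_{h,i}$ of size $w_0$. The hub is $U=\bigcup_iU_i$, and the petals are the sets $W_s=\bigcup_iW_{s,i}$.

\begin{lemma}\label{lem:complete}
Let $\Delta=\lceil n^{1-10\zeta}\rceil$. Suppose that every block of a packing avoids the hub and has at most one vertex in each petal, and that every petal vertex lies in at least $(h-1)w_0-\Delta$ blocks. Then the packing extends to a design of order $n$.
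\end{lemma}

\begin{proof}
Cover each uncovered edge between two different petals by a block whose other vertices are in the hub. Then add blocks with exactly one vertex outside the hub until every petal vertex lies in exactly $(h-1)w_0+d\Delta$ blocks. Each petal vertex needs at most $(d+1)\Delta$ new blocks, so at most $2d^2n\Delta$ are needed in all. We choose them greedily, one vertex at a time, never using a hub vertex more than $\Delta'=\lceil4d^2n\Delta/u\rceil=n^{1-8\zeta+o(1)}$ times. This restriction excludes at most $u/2$ vertices of $U_i$, and edge-disjointness excludes $O(d\Delta')=o(u)$ more, so the process succeeds.

Every petal vertex now has exactly $d\Delta$ covered edges to $U_i$, for each part $V_i$ other than its own. For $x\in U_i$ and $l\ne i$, let $c_s(x,l)\le\Delta'$ be the number of covered edges from $x$ to $W_{s,l}$. Then $\sum_{x\in U_i}c_s(x,l)=d\Delta w_0$, which does not depend on $i$ or $l$.

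We next find edge-disjoint graphs $F_2,\dots,F_h$ of uncovered edges inside the hub such that each $x\in U_i$ has exactly $c_s(x,l)+\Delta'$ neighbours in $U_l$ in the graph $F_s$. Given $s$, $i$ and $l$, list the vertices $x\in U_i$, writing each one $c_s(x,l)+\Delta'$ times in succession, and deal this list cyclically into $2\Delta'$ sets. Do the same for $U_l$, with $i$ and $l$ exchanged. No set has a repeated vertex, and corresponding sets have the same size, which is at least $\lfloor u/2\rfloor$. At any time, a hub vertex has $O(h\Delta')=o(u)$ covered or assigned edges to $U_l$. So Hall's theorem lets us join the corresponding sets, one pair after another, by perfect matchings of unused edges. This defines $F_2,\dots,F_h$. Let $F_1$ consist of the remaining uncovered edges inside the hub.

Let $G_s$ consist of $F_s$ and the uncovered edges that meet $W_s$. Then $G_s$ is a graph on $U\cup W_s$, and the graphs $G_s$ partition the uncovered edges. For $s\ge2$ the graph $G_s$ is balanced, with degree $w_0+\Delta'$ on $U$ and $w_0+u-d\Delta$ on $W_s$. The whole uncovered graph is balanced, and hence so is $G_1$. The complement of $G_s$ in the copy of $\Gamma(w_0+u)$ on $U\cup W_s$ has maximum degree at most $u+\Delta'\le\Delta_0$. By~\eqref{eq:sizes}, Proposition~\ref{prop:dense} decomposes every $G_s$.
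\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
By~\eqref{eq:sizes}, we have $(1-2n^{-2\zeta})n\le hw\le n$ and $(1-n^{-\zeta+o(1)})n^2\le M\le n^2$. By Chernoff's inequality, at least half of the arrays in $[h]^{M\times d}$ whose rows have distinct entries are patterns. So there are at least $\frac12(h-d)^{dM}$ patterns.

Call a pair $(\bar X,X)$ \emph{good} if $\bar X$ is a pattern and the pair becomes a packing after the deletion of at most $n^{-24\zeta}M$ rows. By~\eqref{eq:theta} and Markov's inequality, the random array of Proposition~\ref{prop:lift} gives a good pair with probability at least $1-n^{-\zeta}$. If $N$ arrays form a good pair with a given pattern, then
\[
M\bigg(d\log w-\binom d2\bigg)\le H(X)\le\log2+\log N+n^{-\zeta}Md\log w.
\]
Consequently, the logarithm of the number of good pairs is at least
\begin{equation}\label{eq:good}
n^2\bigg(d\log n-\binom d2-n^{-\zeta+o(1)}\bigg).
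\end{equation}

Consider the packing obtained from a good pair. Each vertex lies in at most $(h-1)w$ of its blocks, and the shortfalls from this value sum to at most $n^{2-24\zeta}$ in each part. So at most $n^{1-12\zeta}\le w-w_0$ vertices of a part have shortfall greater than $n^{1-12\zeta}$. In every part, delete $w-w_0$ vertices from each set $\{s\}\times[w]$, including all those with such a shortfall, and discard the blocks that meet deleted vertices. At most $2dhn^{1-12\zeta}=n^{1-11\zeta+o(1)}$ vertices are deleted, and a surviving vertex loses at most one block for each of them. After we identify the surviving vertices with the petals, Lemma~\ref{lem:complete} applies. It gives a design of order $n$ that contains all but at most $n^{2-9\zeta}$ rows of $(\bar X,X)$ as distinct blocks.

To recover the good pair from this design, it is enough to specify three things. These are the identification of the vertices (at most $n^{dn}$ choices), the positions and contents of the lost rows (at most $\exp(n^{2-8\zeta})$ choices), and an injection from the other rows to the blocks (at most $(n^2)!$ choices). Since $\log(n^2)!=n^2(2\log n-1)+O(\log n)$, it follows from~\eqref{eq:good} that
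\[
\log L^{(d-2)}(n)\ge n^2\bigg((d-2)\log n-\binom d2+1-n^{-\zeta+o(1)}\bigg).
\]
This is the lower bound in~\eqref{eq:goal}, and the proof of Theorem~\ref{thm:main} is complete.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:conc}

We have determined the number of $k$-MOLS up to a factor of $\exp(O(n^{2-\eta}))$ for all $k\le(1-\eps)\log n$. We end with three questions that our results leave open.

\paragraph{Beyond $\log n$} For $\log n<k<(2-\eps)\log n$, the expression in~\eqref{eq:LK} decreases with $k$ but is still very large. If it remains correct there, then almost no $k$-MOLS in this range has an extension, and a construction that adds squares to a typical system cannot succeed.

\begin{problem}
Does~\eqref{eq:LK} hold for all $k\le(2-\eps)\log n$? Is $\max_k\log L^{(k)}(n)=(\frac12+o(1))n^2\log^2n$?
\end{problem}

\paragraph{Extensions} Corollary~\ref{cor:ext} concerns the average number of extensions. For fixed $k$, the maximum number is given by the same formula~\cite{BDS}. Our upper bound allows a structured $k$-MOLS to have more extensions, and compensates for this with the scarcity of such systems. We do not know whether the formula of Corollary~\ref{cor:ext} also gives the maximum when $k$ is a small multiple of $\log n$.

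\paragraph{Projective planes} Complete sets of $n-1$ squares correspond to projective planes. In~\cite{BDS} it is shown that $\log L^{(n-1)}(n)=O(n^2\log^2n)$, and it is conjectured that the truth is $O(n^2\log n)$. We do not settle this conjecture, but Corollary~\ref{cor:beta} rules out one natural approach to it. When $n$ is a prime power, multiplying together upper bounds on the number of extensions of a $k$-MOLS, over all $k$, can never give less than $\exp\big((\frac12-o(1))n^2\log^2n\big)$, because there are already that many systems with fewer than $\log n$ squares. A proof of the conjecture would have to show that almost none of these systems can be completed.

\end{document}
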